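# On lattice points on convex curves in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

Let $\gamma$ be a curve in $\mathbb R^d$ that meets every hyperplane at most $d$ times. We prove that $\#(\gamma\cap(\mathbb Z/n)^d)=o(n^{2/(d+1)})$ and that this estimate cannot be improved. Thus a universal Jarník curve exists in no dimension. We also construct a $C^3$ curve in $\mathbb R^3$ with non-vanishing torsion which disproves a bound conjectured by J.-J. Huang.

*MSC 11H06, 11P21, 37A17. Key words: convex curve, lattice points, non-divergence of lattices.*

---

Put $L_n=(\mathbb Z/n)^d$ and $k(\gamma,n)=\#(\gamma\cap L_n)$. Jarník [J] showed that $k(\gamma,n)=O(n^{2/3})$ for a bounded strictly convex plane curve, and that this order is attained if the curve may depend on $n$. Plagne [Pl] built single curves which come close to it for infinitely many $n$. Petrov [Pe] proved that $k(\gamma,n)=o(n^{2/3})$ for every fixed curve, so that no plane curve is *universal*. Smaller exponents hold for smoother plane curves ([SD], [BP]).

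A curve in $\mathbb R^d$ is called *convex* if it meets every hyperplane at most $d$ times. These are the curves of the theory of Chebyshev systems and cyclic polytopes. For smooth curves with non-vanishing Wronskian, the determinant of $d+1$ consecutive lattice points gives $k(\gamma,n)=O(n^{2/(d+1)})$, as in [BP]. We ask whether this order is the true one for convex curves, and whether a single curve can attain it infinitely often. To our knowledge neither question has been answered for $d\ge3$.

We answer both. Every convex curve, with no smoothness assumption, satisfies
$$k(\gamma,n)=o(n^{2/(d+1)})$$
(Theorem 1). On the other hand, for any $\psi(n)\to0$ some convex curve has $k(\gamma,n)\ge\psi(n)n^{2/(d+1)}$ for infinitely many $n$ (Theorem 2). The case $d=2$ of Theorem 1 is the theorem of [Pe]. Its proof there counts pairs of integer vectors with a given determinant, using the fact that the tangent directions of a plane curve fill an arc. For $d\ge3$ the osculating flags form only a curve in the flag manifold, and we work in the space of lattices instead.

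Huang [H] studied the number $A(n,\delta)$ of integer points within distance $\delta$ of $n\gamma$, where $\gamma\subset\mathbb R^3$ is a $C^3$ curve with non-vanishing torsion. He proved $A(n,\delta)\ll\delta^2n+n^{3/5}(\log n)^{4/5}$. He suggested that the last term might be replaced by $n^{1/2+\varepsilon}$, or even by $n^{1/3+\varepsilon}$. Theorem 3 shows that the second bound is false for this class of curves: there can be $n^{3/7}/\log n$ points on the curve itself. We do not decide the first bound.

## §1. Definitions and notation

Throughout, $d\ge2$, $\theta=2/(d+1)$, and $|X|$ is Lebesgue measure. Constants $c,C$ may depend on the curve. The matrix units are $E_{ij}$.

**1.** A *convex curve* is a continuous map $\gamma:[0,1]\to\mathbb R^d$ such that every hyperplane contains $\gamma(t)$ for at most $d$ values of $t$. Any $d+1$ of its points are affinely independent.

**2.** For a lattice $\Lambda\subset\mathbb R^d$, let $\lambda(\Lambda)$ be the length of a shortest non-zero vector. For $w=(w_1,\dots,w_d)$ and $h,K>0$ put
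$$N_w=\sum_{j=2}^d w_jE_{j,j-1},\qquad A_h=\operatorname{diag}(h,h^2,\dots,h^d),\qquad g_K=\operatorname{diag}\big(K^{\,j-(d+1)/2}\big)_{j=1}^d .$$

**3.** A *controlled curve* is a map $p:[0,T]\to\mathbb R^d$ together with a Lipschitz family of bases $u_0(s),\dots,u_d(s)$ of $\mathbb R^{d+1}$ such that, almost everywhere,
$$u_{j-1}'=w_ju_j\quad(1\le j\le d),\qquad u_d'=0,\qquad u_0=r\cdot(1,p).\tag{1}$$
Here $r(s)>0$, and the *controls* $w_j(s)$ are measurable, bounded and non-negative.

Write $u_j=r_j\cdot(1,p)+(0,b_j)$ for $j\ge1$. The matrix $B(s)$ with columns $b_1,\dots,b_d$ is Lipschitz and invertible. From (1) we get
$$p'=\frac{w_1}{r}\,b_1,\qquad B'=B\,(N_w+R),$$
where $R$ is bounded and vanishes outside its first row.

**4.** We magnify a controlled curve near $s$ at scale $h\le1$ by setting
$$P_{s,h}(\tau)=A_h^{-1}B(s)^{-1}\big(p(s+h\tau)-p(s)\big),\qquad M_{s,h}(\tau)=A_h^{-1}B(s)^{-1}B(s+h\tau)A_h .$$
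Then $P(0)=0$, $M(0)=I$, and
$$P'=\frac{w_1}{r}Me_1,\qquad M'=M\,(N_w+O(h)),\tag{2}$$
with $w$ and $r$ taken at $s+h\tau$. Hence $P$, $M$ and $M^{-1}$ are uniformly bounded for $|\tau|\le1$.

The *local lattice* is $\Lambda(s,h)=g_{1/h}B(s)^{-1}\mathbb Z^d$. Its covolume lies between two positive constants, and
$$\Lambda(s+h\tau,h)=M_{s,h}(\tau)^{-1}\Lambda(s,h),\qquad \Lambda(s,h/K)=g_K\Lambda(s,h).\tag{3}$$
If $h=Hn^{-\theta}$, the magnification $x\mapsto A_h^{-1}B(s)^{-1}(x-p(s))$ takes $L_n$ to a coset of $H^{-(d+1)/2}\Lambda(s,h)$.

**5.** A compact set $G\subset(0,T)$ is *regular* if all $w_j$ are bounded away from zero on $G$ and
$$\frac1h\int_{s-h}^{s+h}|w(\sigma)-w(s)|\,d\sigma\to0\quad(h\to0)$$
uniformly in $s\in G$. By the theorems of Lebesgue and Egorov, regular sets exhaust $\{s:w_1\cdots w_d>0\}$ up to arbitrarily small measure. By (2) and Gronwall's inequality, uniformly in $s\in G$ and $|\tau|\le1$,
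$$M_{s,h}(\tau)=e^{\tau N_{w(s)}}+o(1),\qquad P_{s,h}(\tau)=\frac1{r(s)}\Big(w_1(s)\cdots w_j(s)\frac{\tau^j}{j!}\Big)_{j=1}^d+o(1).\tag{4}$$

## §2. Preliminary lemmas

The plan is as follows. By (4), almost everywhere that it matters, the curve looks like a moment curve. Many lattice points on a moment curve force its axis to be a lattice direction, and this produces a short vector in the local lattice at a coarser scale. Short vectors, however, are rare at every scale.

**Lemma 1.** *Every convex curve is the union of two arcs, each contained in the image of a controlled curve.*

Descriptions of this kind are classical for Chebyshev systems (see [KS], and [SSS] for the triangular matrix form). We need one without regularity hypotheses, and prove it in the appendix.

**Lemma 2.** *Let $s_0,\dots,s_d$ lie in an interval $I$, and let $p(s_0),\dots,p(s_d)$ be affinely independent points of $L_n$. Put $m_j=\int_Iw_j$. Then*
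$$\prod_{j=1}^dm_j^{\,d+1-j}\ge c\,n^{-d}.$$
*In particular, $|I|\ge c\,n^{-\theta}$.*

**Proof.** Let $a$ be the left end of $I$. Integrating (1) repeatedly, we see that for $s\in I$ the $j$-th coordinate of $u_0(s)$ in the basis $u_0(a),\dots,u_d(a)$ lies in $[0,m_1\cdots m_j]$. So the determinant of the vectors $u_0(s_i)$ is at most $C\prod m_j^{d+1-j}$ in absolute value. The determinant of the vectors $(1,p(s_i))$ is a non-zero multiple of $n^{-d}$, and $r$ is bounded below. $\square$

We use the following form of the Kleinbock–Margulis estimate. It is [K, Theorem 2.2], combined with the fact that polynomials of bounded degree are $(C,\alpha)$-good [KM, Proposition 3.2].

*There are $C,\alpha>0$, depending only on $d$, with the following property. Let $\varphi:\mathbb R\to SL_d(\mathbb R)$ have polynomial entries of degree less than $d$, let $J$ be an interval, and let $0<\rho\le1$. Suppose that $\sup_{\tau\in J}\operatorname{covol}(\varphi(\tau)\Delta)\ge\rho^{\operatorname{rk}\Delta}$ for every non-zero subgroup $\Delta\subset\mathbb Z^d$. Then, for $0<\varepsilon\le\rho$,*
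$$|\{\tau\in J:\lambda(\varphi(\tau)\mathbb Z^d)<\varepsilon\}|\le C(\varepsilon/\rho)^\alpha|J|.\tag{5}$$

Put $\beta=\alpha/2$ and $f(\Lambda)=\max(1,\lambda(\Lambda)^{-\beta})$.

**Lemma 3.** *Fix a bounded interval $J$, a compact set $W\subset(0,\infty)^d$ and $v\ge1$. There is $C$ such that, for all $w\in W$, $K\ge1$ and all lattices $\Lambda$ of covolume in $[1/v,v]$,*
$$\int_Jf(g_Ke^{-\tau N_w}\Lambda)\,d\tau\le C\big(1+K^{-\beta/2}f(\Lambda)\big).$$

**Proof.** After rescaling we may assume that $\Lambda$ has covolume 1. Let $x_1,\dots,x_k$ be a basis of a subgroup of $\Lambda$, with $1\le k<d$, and put $\omega=x_1\wedge\dots\wedge x_k$. By Minkowski's theorem, $\|\omega\|\ge c\lambda(\Lambda)^k$.

Let $q_x(\tau)$ be the last coordinate of $e^{-\tau N_w}x$. The linear map $x\mapsto q_x$ is injective, and the $(d-i)$-th coordinate of $e^{-\tau N_w}x$ is a fixed non-zero multiple of $q_x^{(i)}(\tau)$. So the coefficient of $e_{d-k+1}\wedge\dots\wedge e_d$ in $e^{-\tau N_w}\omega$ is a non-zero multiple of the Wronskian of $q_{x_1},\dots,q_{x_k}$. This is a non-zero polynomial. By compactness of $W$ and of the Grassmannian, its supremum on $J$ is at least $c\|\omega\|$.

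The matrix $g_K$ multiplies this coefficient by $K^{k(d-k)/2}\ge K^{k/2}$. Thus (5) applies with $\rho=c\min(1,K^{1/2}\lambda(\Lambda))$; for $k=d$ its hypothesis is trivial. Since $\beta<\alpha$, integrating (5) bounds our integral by $C\rho^{-\beta}$. $\square$

Estimate (5) cannot be applied to our curve directly, because its frame is only Lipschitz. We apply it to the polynomial model (4), one scale at a time. The use of a contracting height function goes back to [EMM].

**Lemma 4.** *For a regular set $G$ there is $C$ such that, for all small $h$ and all $\varepsilon>0$,*
$$|\{s\in G:\lambda(\Lambda(s,h))<\varepsilon\}|\le C\varepsilon^\beta .$$

**Proof.** Let $K$ be a large integer and $h_m=TK^{-m}$. Cut $[0,T]$ into intervals of length $h_m$, and let $X_m$ be the union of those which meet $G$. Then $G\subset X_{m+1}\subset X_m$. Put
$$V_m=\int_{X_m}f(\Lambda(\sigma,h_m))\,d\sigma .$$

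Let $I$ be one of the intervals forming $X_m$, and choose $s\in I\cap G$. For $\sigma=s+h_m\tau\in I$, formulas (3) and (4) give
$$\Lambda(\sigma,h_{m+1})=Q\,g_Ke^{-\tau N_{w(s)}}\Lambda(s,h_m),\qquad Q=g_KM_{s,h_m}(\tau)^{-1}e^{\tau N_{w(s)}}g_K^{-1}.$$
For fixed $K$, the matrix $Q$ tends to the identity uniformly as $m\to\infty$. So for $m\ge m_0(K)$ it changes $f$ by a factor of at most 2. Lemma 3 with $J=[-1,1]$ yields
$$\int_If(\Lambda(\sigma,h_{m+1}))\,d\sigma\le C|I|\big(1+K^{-\beta/2}f(\Lambda(s,h_m))\big).$$
Also $f(\Lambda(s,h_m))\le Cf(\Lambda(\sigma,h_m))$ for all $\sigma\in I$, by (3) and the boundedness of $M^{\pm1}$. Summing over $I$, we obtain
$$V_{m+1}\le CT+CK^{-\beta/2}V_m\qquad(m\ge m_0(K)),$$
with $C$ independent of $K$.

Choose $K$ so that $CK^{-\beta/2}\le1/2$. Then the sequence $V_m$ is bounded. For $h_{m+1}\le h\le h_m$ the values $f(\Lambda(s,h))$ and $f(\Lambda(s,h_m))$ differ by a bounded factor. Chebyshev's inequality finishes the proof. $\square$

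**Lemma 5.** *For any $\varepsilon,R_0>0$ there is $R_1$ with the following property. Let $\Lambda$ be a lattice with $\lambda(\Lambda)\ge\varepsilon$ and covolume at most $R_0$. Suppose that a coset of $\Lambda$ contains $2d+1$ distinct points of norm at most $R_0$ on a curve*
$$(c_1\tau,\,c_2\tau^2,\dots,c_d\tau^d),\qquad c_1\cdots c_d\ne0 .$$
*Then $\Lambda$ contains a vector $te_d$ with $0<t\le R_1$.*

**Proof.** Let $\mathcal Q$ be the space of polynomials of degree at most 2 vanishing at the given points. On the curve, each of them becomes a polynomial in $\tau$ of degree at most $2d$ with $2d+1$ roots. So $\mathcal Q$ consists exactly of the polynomials of degree at most 2 vanishing on the curve.

We claim that the common complex zeros of the quadratic parts of the elements of $\mathcal Q$ form the line $\mathbb Ce_d$. Each quadratic part vanishes at $e_d$, since its value at $c_de_d$ is the coefficient of $\tau^{2d}$. Conversely, put $y_j=x_j/c_j$ and $y_0=1$. The polynomials $y_j^2-y_{j-1}y_{j+1}$, $1\le j<d$, belong to $\mathcal Q$. Their quadratic parts are $y_1^2,\ y_2^2-y_1y_3,\dots$, and these force $y_1=\dots=y_{d-1}=0$.

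Now take affine coordinates in which the coset is $\mathbb Z^d$ and one of the points is the origin. In these coordinates $\mathcal Q$ has a basis with rational coefficients. The line $\mathbb Ce_d$ is therefore preserved by all field automorphisms of $\mathbb C$, and so it is rational. Its primitive integer vector is determined, up to sign, by the integer coordinates of the $2d+1$ points.

By Minkowski reduction, the basis matrix of $\Lambda$ and its inverse may be taken bounded in terms of $\varepsilon$ and $R_0$. Then only finitely many integer configurations can occur, which gives $R_1$. $\square$

## §3. The main theorem

**Theorem 1.** *For every convex curve $\gamma\subset\mathbb R^d$ we have $k(\gamma,n)=o(n^{2/(d+1)})$.*

By Lemma 1 it is enough to count the points on an arc of $\gamma$ contained in a controlled curve $p:[0,T]\to\mathbb R^d$. For each point of $L_n$ on this arc choose one parameter $s$ at which $p$ passes through it. Call the resulting set $S_n\subset[0,T]$. Lemma 2 applies to any $d+1$ elements of $S_n$.

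**Lemma 6.** *Fix $H\ge1$ and put $h=Hn^{-\theta}$. Let $Y_n$ be the set of $s\in[0,T]$ for which $[s,s+h]$ contains more than $2d$ elements of $S_n$. Then $|Y_n|\to0$.*

We first deduce the theorem. By Lemma 2, an interval of length $h$ contains at most $CH$ elements of $S_n$. Therefore
$$h\cdot\#S_n=\int_{-h}^T\#(S_n\cap[s,s+h])\,ds\le2dT+CH(|Y_n|+h).$$
Hence $\limsup n^{-\theta}\#S_n\le2dT/H$. Since $H$ is arbitrary, Theorem 1 follows.

**Proof of Lemma 6.** Let $s\in(0,T)$ be a Lebesgue point of $w$ at which some $w_j$ vanishes. For $I=[s,s+h]$ the product in Lemma 2 is $o(h^{d(d+1)/2})=o(n^{-d})$. So $s\notin Y_n$ for large $n$. By dominated convergence, the part of $Y_n$ on which $w_1\cdots w_d=0$ has measure $o(1)$. It remains to prove that $|Y_n\cap G|\to0$ for each regular set $G$.

Fix $\varepsilon>0$. Apply Lemma 5 to the lattices $H^{-(d+1)/2}\Lambda$, where $\lambda(\Lambda)\ge\varepsilon$ and the covolume of $\Lambda$ is in the range taken by the local lattices. Take $R_0$ large enough to bound these covolumes and all the curves $P_{s,h}$. We get a number $R_2$ such that, whenever the hypothesis of that lemma holds, $\Lambda$ contains a vector $te_d$ with $0<t\le R_2$. Choose $K$ so that $K^{-(d-1)/2}R_2<\varepsilon$.

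*Claim. For large $n$, every $s\in Y_n\cap G$ satisfies*
$$\lambda(\Lambda(s,h))<\varepsilon\qquad\text{or}\qquad\lambda(\Lambda(s,Kh))<\varepsilon .$$

Suppose that both inequalities fail along a sequence $n\to\infty$, at points $s=s(n)\in Y_n\cap G$. Passing to a subsequence, we may assume that $w(s)$ and $r(s)$ converge. By Mahler's criterion we may also assume that $\Lambda(s,h)\to\Lambda$, with $\lambda(\Lambda)\ge\varepsilon$.

The arc $P_{s,h}([0,1])$ carries $2d+1$ points of a coset of $H^{-(d+1)/2}\Lambda(s,h)$. They are bounded, and their mutual distances are at least $\varepsilon H^{-(d+1)/2}$. Along a further subsequence they converge to $2d+1$ distinct points of a coset of $H^{-(d+1)/2}\Lambda$. By (4), the limit points lie on a curve of the form required in Lemma 5.

So $\Lambda$ contains $te_d$ with $0<t\le R_2$. Then $g_K^{-1}\Lambda$ contains a non-zero vector of length $K^{-(d-1)/2}t<\varepsilon$. But $\Lambda(s,Kh)=g_K^{-1}\Lambda(s,h)$ converges to $g_K^{-1}\Lambda$, a contradiction. This proves the claim.

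Now apply Lemma 4 at the scales $h$ and $Kh$. We get $\limsup|Y_n\cap G|\le2C\varepsilon^\beta$, where $C$ does not depend on $\varepsilon$. Let $\varepsilon\to0$. $\square$

**Corollary.** *The estimate $k(\gamma,n)=o(n^{2/(d+1)})$ also holds for*

1. *every curve meeting each hyperplane at most $d+1$ times;*
2. *every compact $C^d$ curve with $\det(\gamma',\dots,\gamma^{(d)})\ne0$ everywhere.*

**Proof.** Such a curve is a finite union of convex arcs. In the first case this is the main theorem of [BMP]. In the second case, the divided differences $\gamma[t_0,t_1],\dots,\gamma[t_0,\dots,t_d]$ are linearly independent whenever the $t_i$ are close together. $\square$

**Note.** The proof uses neither that $n$ is an integer nor that the lattice passes through the origin. Theorem 1 holds for real $n\to\infty$, uniformly over all translates of $L_n$.

## §4. Curves with many lattice points

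Let $\psi(n)$ be any positive function tending to zero. For $d=2$, constructions of the following kind are in [Pl] and [Pe].

**Theorem 2.** *There is a convex curve $\gamma\subset\mathbb R^d$ such that $k(\gamma,n)\ge\psi(n)n^{2/(d+1)}$ for infinitely many $n$.*

**Proof.** Consider the controlled curves on $[0,1]$ for which $u_0(0),\dots,u_d(0)$ is the standard basis and $1/2\le w_j\le3/2$. For them $r=1$, $p'=w_1b_1$ and $B'=BN_w$.

*These curves are convex.* Suppose that $\ell\cdot p$ takes some value $d+1$ times. By Rolle's argument, $\ell\cdot b_j$ has at least $d+1-j$ zeros for every $j$. The function $\ell\cdot b_d$ is constant, so it vanishes identically. Then $\ell\cdot b_{d-1}$ is constant and vanishes identically, and so on. Hence $\ell=0$.

The control $w\equiv1$ gives the moment curve $p_0(s)=(s^j/j!)_{j=1}^d$. We shall modify it on short intervals.

*One modification.* Let $U$ be the matrix with columns $u_0,\dots,u_d$. It is lower unitriangular and satisfies $U'=U\sum_jw_jE_{j,j-1}$, where rows and columns are now numbered from 0. Put $\hat N=\sum_{j=1}^dE_{j,j-1}$. The derivative of the map $w\mapsto U(1)$ at $w\equiv1$ is
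$$\phi\mapsto e^{\hat N}\int_0^1e^{-(1-\sigma)\operatorname{ad}\hat N}\Big(\sum_j\phi_j(\sigma)E_{j,j-1}\Big)d\sigma .$$
Choosing polynomials $\phi_j$ with prescribed moments, we can make the integral equal to any of the matrices $(\operatorname{ad}\hat N)^kE_{j,j-1}$. These span all strictly lower triangular matrices. Indeed, $\operatorname{ad}\hat N$ maps each subdiagonal onto the next one, by taking differences of adjacent entries.

By the implicit function theorem, every lower unitriangular $U_1$ close to $e^{\hat N}$ is reached in unit time by a control with values in $[1/2,3/2]$. The same is true of $U_1^{-1}e^{2\hat N}$. So there is $\eta>0$ such that, for $|y|\le\eta$, some such control on $[0,2]$ gives $p(1)=p_0(1)+y$ and $U(2)=e^{2\hat N}$.

After rescaling, this means the following. By changing the control on $[s,s+2h]$ only, we can make the curve pass through any point
$$p_0(s+h)+e^{sN}A_hy,\qquad|y|\le\eta,\tag{6}$$
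without changing it outside this interval. Here $N=N_{(1,\dots,1)}$.

*Many modifications.* Fix an interval $J\subset[0,1]$. The local lattices of $p_0$ are $g_{1/h}e^{-sN}\mathbb Z^d$. By Lemma 3 there is $\varepsilon=\varepsilon(J)$ such that, for all $h\le1$, we have $\lambda(\Lambda(s,h))\ge\varepsilon$ for at least half (in measure) of the points $s$ in the left half of $J$. For small $h$ we can thus choose $|J|/(16h)$ or more non-overlapping intervals $[s,s+2h]\subset J$ starting at such points.

The covering radii of these local lattices are bounded in terms of $\varepsilon$. Take $h=Hn^{-\theta}$, with $H=H(J)$ so large that the covering radius of $H^{-(d+1)/2}\Lambda(s,h)$ is at most $\eta$. Then each of the sets (6) contains a point of $L_n$. So for every large $n$, a modification inside $J$ makes the curve pass through at least $c(J)n^\theta$ points of $L_n$.

Finally, take $J_i=[1-2^{1-i},1-2^{-i}]$. Choose large $n_1<n_2<\dots$ with $\psi(n_i)\le c(J_i)$, and modify the curve on $J_i$ for $n=n_i$. $\square$

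These curves need not be of class $C^d$. In that class we obtain a smaller exponent.

**Theorem 3.** *Put $\kappa=d/(d^2-d+1)$. There is a $C^d$ curve $\gamma(t)=(t,f_2(t),\dots,f_d(t))$, $0\le t\le1$, with $\det(\gamma',\dots,\gamma^{(d)})\ne0$ everywhere, such that $k(\gamma,n)\ge\psi(n)n^\kappa$ for infinitely many $n$.*

**Proof.** Fix an interval $J\subset[0,1]$ and $\eta>0$. We show that, for every large $n$, the curve $(t,t^2,\dots,t^d)$ can be made to pass through $c(J,\eta)n^\kappa$ points of $L_n$. The perturbation will affect only the last $d-1$ coordinates, be supported in $J$, and have $C^d$ norm at most $\eta$. The theorem then follows by using the intervals $J_i$ above, with $\eta_i=2^{-i}\eta_0$ for a small $\eta_0$, and $n_i$ such that $\psi(n_i)\le c(J_i,\eta_i)$.

Let $J'$ be the middle third of $J$. Let $\chi$ be a smooth function supported in $J$ and equal to 1 on $J'$. Put
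$$f_j(t)=t^j+\chi(t)(x_j+y_jt),$$
where $x_j\in[0,1/n]$ and $y_j\in[0,1/m]$ are independent and uniformly distributed. Fix the integer $m$ so large that this perturbation has $C^d$ norm at most $\eta/2$ for $n\ge m$.

For $t=am/n\in J'$ with $a\in\mathbb Z$ we have $nf_j(t)=nt^j+nx_j+a\cdot my_j$. Hence the vectors
$$X_a=(nf_j(am/n))_{j=2}^d\bmod1$$
are uniformly distributed on the torus and pairwise independent.

Put $h=Hn^{-\kappa}$ and $\delta=\eta'nh^d$, with constants $\eta'$ and $H$ to be chosen. Then $\delta\to0$ and $nh\to\infty$. Take at least $|J'|/(6h)$ non-overlapping intervals of length $3h$ in $J'$. The middle third of each contains at least $nh/(2m)$ points $am/n$. The expected number of them for which all coordinates of $X_a$ are within $\delta$ of integers is at least
$$\frac{nh}{2m}(2\delta)^{d-1}\ge\frac{(\eta')^{d-1}H^{d^2-d+1}}{m}.$$
Given $\eta'$, choose $H$ so that this is at least 2. By pairwise independence and Chebyshev's inequality, each middle third contains such a point with probability at least $1/2$. Fix $x_j,y_j$ for which at least half of them do.

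At one such point $t$ in each of these intervals, add to every $f_j$ a smooth bump supported in $[t-h,t+h]$, of height at most $\delta/n=\eta'h^d$, so that $\gamma(t)\in L_n$. The bumps from different intervals do not overlap and have $C^d$ norm $O(\eta')$. For small $\eta'$ the whole perturbation has norm at most $\eta$. The curve now contains at least $|J'|/(12h)$ points of $L_n$. $\square$

For $d=3$ we have $\kappa=3/7$. Since $A(n,\delta)\ge k(\gamma,n)$ for every $\delta>0$, we may take $\psi(n)=1/\log(n+1)$ and $\delta=1/n$ to get the following.

**Corollary.** *There is a $C^3$ curve in $\mathbb R^3$ with non-vanishing torsion for which the bound $A(n,\delta)\ll\delta^2n+n^{1/3+\varepsilon}$ fails for every $\varepsilon<2/21$.*

For convex curves, Theorems 1 and 2 give the exact answer. For $C^d$ curves with non-vanishing Wronskian and $d\ge3$, they leave the best exponent between $d/(d^2-d+1)$ and $2/(d+1)$. We do not know its value.

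## Appendix. Convex curves are controlled

**Proof of Lemma 1.** We treat the arc $\gamma([0,1/2])$; the other half follows by reversing the parameter. Put $v(t)=(1,\gamma(t))$. The determinants $\det(v(t_0),\dots,v(t_d))$ with $t_0<\dots<t_d$ do not vanish, so by continuity they all have the same sign.

*Choice of coordinates.* Fix $3d$ increasing parameters in $(1/2,1]$. Denote the corresponding vectors $v(t)$, in order, by
$$x_1,\dots,x_d,\quad a_1,\dots,a_d,\quad(-1)^dy_1,\dots,(-1)^dy_d .$$
Take any partition $0=t_0<\dots<t_m=1/2$. In the sequence
$$y_1,\dots,y_d,\ \ v(t_0),\dots,v(t_m),\ \ x_1,\dots,x_d,\ \ a_1,\dots,a_d$$
all ordered $(d+1)$-tuples still have determinants of one sign. Indeed, moving the last column of a determinant to the front multiplies it by $(-1)^d$.

Let $\xi_0,\dots,\xi_d$ be the coordinates in the basis $v(0),a_1,\dots,a_d$. Take any $k+1$ vectors of the sequence that precede $a_1$, in their order. The determinant of their coordinates $\xi_0,\dots,\xi_k$ is positive. To see this, append $a_{k+1},\dots,a_d$ and compare with $\det(v(0),a_1,\dots,a_d)$. In particular, $\xi_0>0$ on these vectors. Divide each of them by its $\xi_0$, and call the results $z_0,\dots,z_q$, where $q=m+2d$.

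*Divided differences.* Put $z_i^0=z_i$. For $1\le k\le d$ and $0\le i\le q-k$ put
$$\Delta_i^k=\xi_k(z_{i+1}^{k-1}-z_i^{k-1}),\qquad z_i^k=\frac{z_{i+1}^{k-1}-z_i^{k-1}}{\Delta_i^k}.$$
We check three facts by induction on $k$:

- $\Delta_i^k>0$;
- $z_i^k$ has $\xi_0=\dots=\xi_{k-1}=0$ and $\xi_k=1$;
- $z_i^k$ is a combination of $z_i,\dots,z_{i+k}$ in which $z_{i+k}$ has a positive coefficient.

By the induction hypothesis, the vectors $z_i^0,\dots,z_i^{k-1},\ z_{i+1}^{k-1}-z_i^{k-1}$ are obtained from $z_i,\dots,z_{i+k}$ by a triangular transformation with positive diagonal. So the determinant of their coordinates $\xi_0,\dots,\xi_k$ is positive. This determinant equals $\Delta_i^k$. The other two facts follow at once.

The sum $\sum_i\Delta_i^k$ telescopes to $\xi_k(z_{q-k+1}^{k-1})-\xi_k(z_0^{k-1})$. This involves only the fixed vectors $x_j$ and $y_j$. Hence $T=\sum_{k,i}\Delta_i^k$ does not depend on the partition.

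*Controls for a polygon.* Consider the bases $U_i=(z_i^0,\dots,z_i^d)$ for $0\le i\le q-d$. Here $z_i^d=a_d$, and $U_0$ does not depend on the partition. We have
$$z_{i+1}^{k-1}=z_i^{k-1}+\Delta_i^kz_i^k .$$
So the differential equations in (1) carry $U_i$ to $U_{i+1}$ if, for $k=1,\dots,d$ in turn, we set $w_k=1$ for time $\Delta_i^k$ and keep the other controls at zero. The total time is at most $T$. Thus all the bases along the way are bounded independently of the partition, and they have determinant 1 in the coordinates $\xi$.

Keep only the part of the motion from $U_d$ to $U_{q-d}$, and extend it to $[0,T]$ by zero controls. Then $u_0$ runs along the polygon with vertices $v(t_i)/\xi_0(v(t_i))$. Its initial coordinate $r$, in the original coordinates of $\mathbb R^{d+1}$, lies between the minimum and the maximum of $1/\xi_0(v(t))$ on $[0,1/2]$.

*Passage to the limit.* Let the mesh of the partition tend to zero. The functions $u_j$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge uniformly, and the controls converge weak-$*$ in $L^\infty$. The equations (1), written in integral form, pass to the limit. The limit vectors still form a basis, and $r$ stays bounded away from zero. The compact set $u_0([0,T])$ contains $v(t)/\xi_0(v(t))$ for every $t\in[0,1/2]$. So the image of the limiting controlled curve contains $\gamma([0,1/2])$. $\square$
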